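\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\ret}{\mathcal{R}}
\newcommand*{\lang}{\mathcal{L}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\from}{\colon}
\newcommand*{\emptyw}{\varepsilon}
\newcommand*{\card}{\#}
\newcommand*{\BS}{\operatorname{BS}}
\newcommand*{\gen}[1]{\left\langle #1\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

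\begin{document}

\title{Stability of return groups beyond subgroup separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gheeraert, Goulet-Ouellet, Leroy and Stas proved that eventual stability of the return groups of a minimal shift space, read in a subgroup separable group $G$, is equivalent to a finiteness condition and to two conjugacy conditions. They left open the case of other groups. We determine all implications between the four conditions for every $G$. In particular, they are equivalent exactly when no finitely generated subgroup of $G$ is conjugate to a proper subgroup of itself, and otherwise there is an automatic counterexample. We also solve the dual problem, where the shift space is fixed and the group varies, for a class containing all linearly recurrent shift spaces. As an application, eventual stability is not invariant under topological conjugacy.
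\end{abstract}

\maketitle

\section{Introduction}

A return word to a factor $u$ of a minimal shift space is a word leading from one occurrence of $u$ to the next. Since the work of Durand~\cite{Durand}, these words have served to describe a shift space at larger and larger scales. The subgroup of the free group that they generate is called the return group to $u$. It can only shrink when $u$ is extended to the right.

How much it shrinks depends on the shift space. It does not shrink at all in dendric shift spaces~\cite{Tree} or in suffix-connected ones~\cite{Suffix}, while in the Thue--Morse shift space it never stops shrinking~\cite{BG}. Images of return groups in other groups are also of interest. Finite groups appear in the study of skew products~\cite{Density,Bruin}, Abelian groups in the study of the welldoc property~\cite{Balkova,PS}, and relatively free groups in the profinite approach to $S$-adic shift spaces~\cite{ACG}.

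Gheeraert, Goulet-Ouellet, Leroy and Stas~\cite{GGLS} gave a common framework for such questions. Given a morphism $\varphi$ from the free group onto a group $G$, they call the return groups \emph{eventually $\varphi$-stable} if their images stop shrinking past some length. Their main theorem~\cite[Theorem~21]{GGLS} says that, when $G$ is subgroup separable, this is equivalent to each of three other conditions: the images are finite in number; all but finitely many words have conjugate images; infinitely many words have conjugate images. They leave open whether any of these equivalences survive without separability.

We answer this question for every group. The finiteness condition is always equivalent to eventual stability. The first conjugacy condition implies eventual stability if and only if no finitely generated subgroup of $G$ is conjugate to a proper subgroup of itself. The two conjugacy conditions are equivalent if and only if any two finitely generated subgroups of $G$, each conjugate into the other, are conjugate. These statements form Theorem~\ref{t:main}.

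After the preliminaries of Section~\ref{s:pre}, the positive results are proved in Section~\ref{s:equiv} (Theorem~\ref{t:finite} and Proposition~\ref{p:sandwich}). We also show there that the Thue--Morse shift space, read in the Baumslag--Solitar groups $\BS(1,2)$ and $\BS(1,4)$, refutes the two remaining implications (Example~\ref{e:TM}).

Section~\ref{s:real} treats arbitrary groups. We show that every decreasing chain of subgroups of bounded rank is, up to conjugacy, the complete list of return groups of a minimal shift space (Proposition~\ref{p:exact}). This finishes the proof of Theorem~\ref{t:main}. A second construction lets us prescribe the morphism $\varphi$. It also identifies the exact hypothesis for the local-global principle of~\cite{GGLS} (Corollary~\ref{c:fixed}).

In Section~\ref{s:dual}, we fix the shift space and let the group vary. Suppose that infinitely many words have return groups of the same rank, as happens in every linearly recurrent shift space. Then the four conditions are equivalent in all groups only in the obvious case, where the return groups already stabilize in the free group (Theorem~\ref{t:dual}). The proof uses Gruber's work on graphical small cancellation~\cite{Gruber}. Finally, Section~\ref{s:conj} shows that eventual stability is not invariant under topological conjugacy (Theorem~\ref{t:conj}), which answers the second question of~\cite[Section~8]{GGLS}.

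\section{Preliminaries}\label{s:pre}

We follow the notation of~\cite{GGLS}, and we refer to its statements by their numbers in the arXiv version. Alphabets are finite, $\emptyw$ is the empty word, and the free monoid $\cA^*$ is regarded as a subset of the free group $F_\cA$. We write $K<H$ when $K$ is a proper subgroup of $H$.

\subsection{Shift spaces and substitutions}

The language of a shift space $X\subseteq\cA^\Z$ is denoted $\lang(X)$, and we assume that it contains every letter. Recall that $X$ is \emph{minimal} when each word of $\lang(X)$ is a factor of all sufficiently long words of $\lang(X)$. An \emph{occurrence} of $u$ in $x\in\cA^\Z$ is an integer $i$ such that $x_{[i,i+|u|)}=u$.

A \emph{substitution} is a non-erasing monoid morphism $\sigma\from\cB^*\to\cA^*$. It extends to the free groups and to infinite words. For $y\in\cB^\Z$, the word $\sigma(y)$ is the concatenation of the \emph{blocks} $\sigma(y_i)$. For a shift space $Y$ over $\cB$, we let $\sigma[Y]$ be the smallest shift space containing $\sigma(Y)$.

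Let $\sigma_n\from\cA_{n+1}^*\to\cA_n^*$, $n\in\N$, be substitutions such that $\card\cA_n\ge2$ and every word $\sigma_n(a)$ contains all letters of $\cA_n$. Let $X_n$ be the set of elements of $\cA_n^\Z$ whose factors all occur in words of the form $\sigma_n\cdots\sigma_j(a)$. Then $X_n$ is a minimal shift space and $X_n=\sigma_n[X_{n+1}]$; see~\cite[Chapter~6]{DP}. We call $X_0,X_1,\dots$ the shift spaces \emph{generated} by $(\sigma_n)$.

A shift space is \emph{automatic} if it is generated by a letter-to-letter image of a fixed point of a substitution of constant length at least $2$. This class is closed under substitutions of constant length~\cite[Section~6.8]{AS}.

\subsection{Return words and return groups}

Let $X$ be minimal, $x\in X$ and $u\in\lang(X)$. The set $\ret_X(u)$ of \emph{return words} to $u$ consists of the words $x_{[i,j)}$, where $i<j$ are consecutive occurrences of $u$ in $x$. It is finite and does not depend on $x$. The \emph{return group} $\gen{\ret_X(u)}\le F_\cA$ is also generated by the words $x_{[i,j)}$ where $i<j$ are arbitrary occurrences of $u$.

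Moving two occurrences to the right across the same word $p$ replaces the factor $r$ between them by $p^{-1}rp$. This observation proves the next two lemmas.

\begin{lemma}[{\cite[Lemma~3]{GGLS}}]\label{l:factor}
If $u=pws\in\lang(X)$, then $p^{-1}\gen{\ret_X(u)}p\le\gen{\ret_X(w)}$.
\end{lemma}

\begin{lemma}\label{l:desub}
Let $Y$ be minimal, $X=\sigma[Y]$, $y\in Y$ and $v\in\lang(Y)$. Let $I$ be the set of positions in $\sigma(y)$ of the blocks $\sigma(y_i)$, where $i$ is an occurrence of $v$ in $y$. Suppose that $p$ occurs at every position of $I$, and that the set of occurrences of $u$ in $\sigma(y)$ is $I+|p|$. Then $\gen{\ret_X(u)}=p^{-1}\sigma\gen{\ret_Y(v)}p$.
\end{lemma}

Say that $z$ is a \emph{marker} for $\sigma$ if the images of the letters are distinct, all begin with $z$, and $z$ occurs in a concatenation of blocks only at the beginning of a block. In this case Lemma~\ref{l:desub} gives a form of~\cite[Proposition~2.6]{Durand}:
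\begin{equation}\label{eq:marker}
\gen{\ret_X(\sigma(v)z)}=\sigma\gen{\ret_Y(v)}\qquad\text{for all }v\in\lang(Y).
\end{equation}

\subsection{Eventual stability}

Let $X$ be a minimal shift space over $\cA$ and let $\varphi\from F_\cA\to G$ be a morphism onto a group $G$. When $X$ and $\varphi$ are clear, we write
\[
H(u)=\varphi\gen{\ret_X(u)}.
\]
The four conditions compared in~\cite{GGLS} are the following.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} There is $M\in\N$ such that $H(u)=H(w)$ whenever $u\in\lang(X)$ has a prefix $w$ of length $M$.
\item\label{S2} The set $\{H(u)\mid u\in\lang(X)\}$ is finite.
\item\label{S3} The subgroups $H(u)$ are conjugate for all but finitely many $u\in\lang(X)$.
\item\label{S4} The subgroups $H(u)$ are conjugate for infinitely many $u\in\lang(X)$.
\end{enumerate}
We say that $X$ is \emph{eventually $\varphi$-stable} if \ref{S1} holds, and \emph{$\varphi$-stable} if $H(u)=G$ for all $u$. The morphism is omitted when it is the identity of $F_\cA$. By~\cite[Theorem~21]{GGLS}, condition~\ref{S1} always implies the other three, and all four are equivalent if $G$ is \emph{subgroup separable}, that is, if each finitely generated subgroup of $G$ is an intersection of subgroups of finite index.

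\section{Equivalent conditions in arbitrary groups}\label{s:equiv}

\subsection{Finiteness}

We first show that it is enough for the return groups to stabilize along a single point. For finite groups, an argument based on a minimal subgroup appears in~\cite[Proposition~3.1]{Bruin}. In an infinite group, the point is that the conjugating element can be chosen inside the subgroup itself.

\begin{theorem}\label{t:finite}
Let $X$ be a minimal shift space over $\cA$ and let $\varphi$ be any group morphism defined on $F_\cA$. The following assertions are equivalent:
\begin{enumerate}
\item\label{f1} $X$ is eventually $\varphi$-stable;
\item\label{f2} the set $\{H(u)\mid u\in\lang(X)\}$ is finite;
\item\label{f3} this set has a minimal element for inclusion;
\item\label{f4} the sequence $(H(x_{[0,n)}))_{n\in\N}$ is eventually constant for some $x\in X$.
\end{enumerate}
Moreover, they imply \ref{S3}.
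\end{theorem}

\begin{proof}
Clearly \ref{f1} implies \ref{f2}, which implies \ref{f3}. If $H(w)$ is minimal, then by Lemma~\ref{l:factor} any $x\in X$ with $x_{[0,|w|)}=w$ satisfies~\ref{f4}.

Assume \ref{f4}. Choose a prefix $w$ of $x_{[0,\infty)}$ such that all longer prefixes have the same group $H=H(w)$. We claim that
\begin{equation}\label{eq:conj}
H(pws)=\varphi(p)H\varphi(p)^{-1}\qquad\text{whenever }pws\in\lang(X).
\end{equation}
By minimality, $x_{[0,\infty)}$ has a prefix of the form $qpws$. Its group is $H$, so two applications of Lemma~\ref{l:factor} give
\[
\varphi(qp)^{-1}H\varphi(qp)\le\varphi(p)^{-1}H(pws)\varphi(p)\le H.
\]
Since $0$ and $|qp|$ are occurrences of $w$ in $x$, we have $\varphi(qp)\in H$. Both inclusions are therefore equalities, which proves~\eqref{eq:conj}.

Take $M$ such that every word of length $M$ in $\lang(X)$ contains $w$. By~\eqref{eq:conj}, if $|u|\ge M$, then $H(u)$ is a conjugate of $H$ determined by the prefix of length $M$ of $u$. This gives \ref{f1} and \ref{S3}.
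\end{proof}

In particular, the dichotomy of~\cite[Corollary~22]{GGLS} holds in every group and at every point: either $X$ is eventually $\varphi$-stable, or the sequence $(H(x_{[0,n)}))_n$ decreases strictly infinitely often for all $x\in X$.

\subsection{Conjugacy}

The other two conditions are governed by the following properties.

\begin{definition}
A subgroup of $G$ is \emph{compressible} if it is conjugate in $G$ to a proper subgroup of itself. The group $G$ is \emph{incompressible} if none of its finitely generated subgroups is compressible. It has the \emph{Cantor--Bernstein property} if any two finitely generated subgroups, each conjugate to a subgroup of the other, are conjugate.
\end{definition}

If $H$ and $K$ are each conjugate to a subgroup of the other and $H$ is not compressible, then they are conjugate. Hence incompressible groups have the Cantor--Bernstein property. Subgroup separable groups are incompressible, by a lemma of Raptis and Varsos~\cite[Lemma~19]{GGLS}. This is the only use of separability in the proof of~\cite[Theorem~21]{GGLS}, and the next proof is the one given there.

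\begin{proposition}\label{p:sandwich}
Suppose that $H(v)$ is conjugate to a fixed subgroup $H$ for infinitely many $v\in\lang(X)$. If $H$ is not compressible, then \ref{S1} holds. If $G$ has the Cantor--Bernstein property, then \ref{S3} holds.
\end{proposition}

\begin{proof}
Take $M$ such that every word of length $M$ in $\lang(X)$ contains one of the words $v$. Let $u\in\lang(X)$ have a prefix $w$ of length $M$. By minimality, $u$ is a factor of another of the words $v$. Lemma~\ref{l:factor} gives conjugates $H'$ and $H''$ of $H$ such that
\[
H'\le H(u)\le H(w)\le H''.
\]
Both claims follow, since these subgroups are finitely generated.
\end{proof}

\begin{example}
Every torsion group is incompressible: if $gHg^{-1}\le H$ and $g^k=1$ with $k\geq1$, then $H=g^kHg^{-k}\le gHg^{-1}$.

So is every direct product of finitely many free groups, although the product of two free groups of rank $2$ is the example of a non-separable group quoted in~\cite{GGLS}. By induction, it suffices to treat $F\times G$ with $F$ free and $G$ incompressible. Let $H\le F\times G$ be finitely generated with $gHg^{-1}\le H$. The two projections of $H$ are normalized by the coordinates of $g$. The first projection normalizes $H\cap F$, and it is either trivial or of finite index in its normalizer in $F$~\cite[Section~I.3]{LS}. So some power $g^k$, $k\ge1$, normalizes $H\cap F$. Then $g^kHg^{-k}$ is a subgroup of $H$ with the same second projection and the same intersection with $F$. It equals $H$, and hence so does $gHg^{-1}$.
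\end{example}

\begin{example}\label{e:BS}
For $m\ge2$, view $\BS(1,m)$ as the group of maps $\xi\mapsto m^k\xi+r$, with $k\in\Z$ and $r\in\Z[1/m]$, under composition. Let $T_r$ be the translation by $r$. The conjugates of $T_r$ are the maps $T_{m^kr}$, so $\gen{T_1}$ is compressible.

A subgroup $H$ containing a non-translation is not compressible. Indeed, the translations in $H$ then form a $\Z[1/m]$-module, hence a normal subgroup of $\BS(1,m)$. Every conjugate of $H$ thus has the same translations and the same slopes as $H$.

It follows that $\BS(1,m)$ has the Cantor--Bernstein property when $m$ is prime. Only non-trivial cyclic groups $\gen{T_r}$ and $\gen{T_s}$ remain to be checked. If $m^is/r$ and $m^jr/s$ are both integers, then their product is a power of $m$, and so is $|s/r|$.
\end{example}

\begin{example}\label{e:TM}
Let $X$ be the Thue--Morse shift space, generated by $\mu\from0\mapsto01$, $1\mapsto10$. Define a morphism $\varphi$ onto $\BS(1,m)$ by
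\[
\varphi(0)\from\xi\mapsto m\xi,\qquad\varphi(1)\from\xi\mapsto\xi/m+1.
\]
Then $\varphi(01)=T_m$ and $\varphi(10)=T_1$, so $\varphi\mu^2(w)=T_{(m+1)|w|}$ for every word $w$.

A word $u\in\lang(X)$ of length at least $4$ contains $00$, $11$, $0101$ or $1010$. As $000$ and $111$ are not in $\lang(X)$, its occurrences in $\mu(y)$, for $y\in X$, all have the same parity. Either letter of a block determines the block. So Lemma~\ref{l:desub} gives $\gen{\ret_X(u)}=p^{-1}\mu\gen{\ret_X(v)}p$, where $v$ is the shortest word with $\mu(v)=pus$; compare~\cite{BG}.

Let $\delta(u)$ be the greatest common divisor of the lengths of the return words to $u$. Since $01$ and $011$ are return words to $01$, we get $\delta(\mu^n(01))=2^n$. Every $u\in\lang(X)$ is a factor of some $\mu^n(01)$, so $\delta(u)$ is a power of $2$ by Lemma~\ref{l:factor}. Desubstituting twice, we find that $H(u)$ is conjugate to $\gen{T_{(m+1)\delta(u)/4}}$ for $|u|\ge8$, and that
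\[
H(\mu^n(01))=\gen{T_{(m+1)2^{n-2}}}\qquad\text{for }n\ge2.
\]
Thus \ref{S1} fails for every $m$. For $m=2$, condition~\ref{S3} holds. For $m=4$, the conjugacy class of $H(\mu^n(01))$ alternates with the parity of $n$, so \ref{S4} holds and \ref{S3} fails.
\end{example}

\section{Realization of chains of subgroups}\label{s:real}

\subsection{Chains of bounded rank}

To obtain \ref{S3} without \ref{S1} in a general group, we must control the return groups of all long words, and not only of selected ones. We do so with substitutions for which every word either has the full group or can be desubstituted.

\begin{proposition}\label{p:exact}
Let $G=H_0\ge H_1\ge\cdots$ be groups, each generated by $r$ elements. There exist an alphabet $\cA$ with $2r+4$ letters, a morphism $\varphi$ from $F_\cA$ onto $G$, and a minimal shift space $X$ over $\cA$ such that:
\begin{enumerate}
\item\label{x1} each $H(u)$ is conjugate to some $H_{n(u)}$, where $n(u)\to\infty$ as $|u|\to\infty$;
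\item\label{x2} there are words $u^{(n)}\in\lang(X)$, each a proper prefix of the next, with $H(u^{(n)})=H_n$.
\end{enumerate}
If there are $t\in G$ and $q\ge1$ such that $H_{n+q}=tH_nt^{-1}$ for all $n\ge1$, then $X$ can be chosen automatic.
\end{proposition}

\begin{proof}
Let $\Sigma=\{a_0,\dots,a_r,\bar a_0,\dots,\bar a_r\}$ and $\cA=\Sigma\cup\{d,e\}$. Let $b\mapsto\bar b$ be the involution of $\cA$ that exchanges $a_i$ with $\bar a_i$ and $d$ with $e$. For each $n$, choose a morphism $\varphi_n\from F_\cA\to H_n$ such that
\[
\varphi_n(a_0)=\varphi_n(e)=1,\qquad\varphi_n(\bar b)=\varphi_n(b)^{-1}\ \text{ for }b\in\cA,
\]
and $\varphi_n(a_1),\dots,\varphi_n(a_r)$ generate $H_n$. Note that $\varphi_n(\Sigma^*)=H_n$.

\emph{The substitutions.} Fix $n$. For each $b\in\cA$, choose $W_b\in\Sigma^*$ with $\varphi_n(W_b)=\varphi_{n+1}(b)\varphi_n(b)^{-1}$. By padding with $a_0$, we may assume that these words have a common length $\ell$. List as $w_1,\dots,w_h$ all words over $\cA$ of length at most $\ell+9$ that do not contain $eee$. Set
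\[
Z=eee\,d\,w_1\,d\,w_2\cdots d\,w_h\,d\,w'\,d\,eee,
\]
where $w'\in\Sigma^*$ is chosen so that $\varphi_n(Z)=1$. Finally, set
\[
T=(a_0Z\bar a_0)(a_1Z\bar a_1)\cdots(a_rZ\bar a_r),\qquad\sigma_n(b)=b\,\bar b\,T\,W_b\,b.
\]
The substitution $\sigma_n$ has constant length, say $k_n$. Each block contains every letter, and $\varphi_n\sigma_n=\varphi_{n+1}$. Let $X_0,X_1,\dots$ be the shift spaces generated by $(\sigma_n)$, and put $X=X_0$ and $\varphi=\varphi_0$. Write $H_n(u)=\varphi_n\gen{\ret_{X_n}(u)}$, which is a subgroup of $H_n$.

\emph{The return groups.} Fix $n$ and $y\in X_{n+1}$, and let $x=\sigma_n(y)$. The displayed copies of $Z$ in $x$ are separated by gaps of the form
\[
\bar a_ia_{i+1}\qquad\text{or}\qquad\bar a_r\,W_b\,b\,c\,\bar c\,a_0\quad(b,c\in\cA).
\]
A gap has length at most $\ell+5$, begins and ends with letters of $\Sigma$, and does not contain $eee$. So $eee$ occurs in $x$ only as a prefix or suffix of a displayed copy of $Z$. Call the words $a_ieee$ and $eee\bar a_i$ \emph{anchors}. Each anchor occurs exactly once in every block, at a fixed place in $T$, and nowhere else in $x$. Let $u\in\lang(X_n)$ be non-empty. There are three cases.

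\emph{Case 1: $u$ contains no anchor.} We first check that $u$ is a factor of $Z$. If $u$ contains $eee$, then an occurrence of $u$ cannot extend beyond the corresponding copy of $Z$, as it would then contain an anchor. Otherwise, an occurrence of $u$ either lies in a copy of $Z$, or meets a gap and extends at most two letters beyond it on each side. In the latter case $|u|\le\ell+9$, so $u$ is one of the words $w_j$.

Write $Z=pus$. The factor of $T$ between the corresponding occurrences of $u$ in $a_0Z\bar a_0$ and in $a_iZ\bar a_i$ has image $\varphi_n(p)^{-1}\varphi_n(a_i)\varphi_n(p)$. These elements generate $H_n$, because $\varphi_n(p)\in H_n$. Hence $H_n(u)=H_n$. This applies in particular to all letters, at every level $n$.

If $u$ contains an anchor, then all its occurrences begin at the same offset within a block. The two remaining cases depend on this offset and on $|u|$.

\emph{Case 2: $u$ contains an anchor, and its occurrences lie inside the part $TW_b$ of a block.} Since anchors lie in $T$, the part of the block preceding $u$ is $b\bar bp$, where $p$ is a prefix of $T$ that does not depend on the occurrence. The factor between two occurrences of $u$ therefore has the form $(b\bar bp)^{-1}\sigma_n(w)(c\bar cp)$. This gives
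\[
H_n(u)\le\varphi_n(p)^{-1}H_{n+1}\varphi_n(p).
\]
Conversely, choose $b$ such that $u$ occurs in $\sigma_n(b)$. Then $H_n(u)$ contains $\varphi_n(p)^{-1}H_{n+1}(b)\varphi_n(p)$, and $H_{n+1}(b)=H_{n+1}$ by Case~1. So $H_n(u)$ is conjugate to $H_{n+1}$.

\emph{Case 3: $u$ contains an anchor and is not in Case~2.} An occurrence of $u$ then covers the first, the second or the last letter of each block that it meets, and any of these letters determines the block. So the blocks that it meets always form the same word $\sigma_n(v)=pus$. By Lemma~\ref{l:desub},
\[
H_n(u)=\varphi_n(p)^{-1}H_{n+1}(v)\varphi_n(p).
\]
Moreover $|v|<|u|\le k_n|v|$, since the four letters of an anchor lie in one block.

By induction on $|u|$, for all $n$ simultaneously, $H_n(u)$ is conjugate to some $H_j$ with $j\ge n$ and $|u|\le k_n\cdots k_j$. For $n=0$, this proves~\ref{x1}. A word $\sigma_n(v)$ with $v\ne\emptyw$ falls under Case~3 with $p=\emptyw$. Hence $u^{(n)}=\sigma_0\cdots\sigma_{n-1}(a_0)$ satisfies $H(u^{(n)})=H_n(a_0)=H_n$. As $\sigma_n(a_0)$ begins with $a_0$, this proves~\ref{x2}.

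Under the last hypothesis, we can take $\varphi_{n+q}(b)=t\varphi_n(b)t^{-1}$ for $n\ge1$, and then $\sigma_{n+q}=\sigma_n$. Thus $X_1$ is generated by the primitive substitution $\sigma_1\cdots\sigma_q$ of constant length, and $X=\sigma_0[X_1]$ is automatic.
\end{proof}

We can now prove our main result. In its statement, a \emph{pair} consists of a minimal shift space $X$ over some alphabet $\cA$ and a morphism $\varphi$ from $F_\cA$ onto $G$.

\begin{theorem}\label{t:main}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item\label{m1} For every pair, \ref{S1}~$\Leftrightarrow$~\ref{S2}~$\Rightarrow$~\ref{S3}~$\Rightarrow$~\ref{S4}.
\item\label{m2} The implication \ref{S3}~$\Rightarrow$~\ref{S1} holds for every pair if and only if $G$ is incompressible. In that case, all four conditions are equivalent.
\item\label{m3} The implication \ref{S4}~$\Rightarrow$~\ref{S3} holds for every pair if and only if $G$ has the Cantor--Bernstein property.
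\end{enumerate}
When the implication in \ref{m2} or \ref{m3} fails, it fails for a pair in which $X$ is automatic.
\end{theorem}

\begin{proof}
Theorem~\ref{t:finite} gives~\ref{m1}. Proposition~\ref{p:sandwich} gives the sufficiency of the conditions in \ref{m2} and~\ref{m3}, as well as the last sentence of~\ref{m2}.

Suppose that $H$ is finitely generated and $tHt^{-1}<H$. Apply Proposition~\ref{p:exact} to the chain
\begin{equation}\label{eq:chain1}
G\ge H>tHt^{-1}>t^2Ht^{-2}>\cdots.
\end{equation}
All but finitely many words have a group conjugate to $H$, so \ref{S3} holds. The words $u^{(n)}$ show that \ref{S1} fails.

Suppose that $H$ and $K$ are finitely generated, not conjugate, and each conjugate into the other. After conjugating $K$, we have $H\ge K\ge tHt^{-1}$ for some $t$. Apply Proposition~\ref{p:exact} to the chain
\begin{equation}\label{eq:chain2}
G\ge H\ge K\ge tHt^{-1}\ge tKt^{-1}\ge t^2Ht^{-2}\ge\cdots.
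\end{equation}
Infinitely many words have a group conjugate to $H$, and infinitely many have a group conjugate to $K$. So \ref{S4} holds and \ref{S3} fails. For both chains, $X$ can be chosen automatic.
\end{proof}

Exactly three situations are therefore possible for a group: all four conditions are equivalent; \ref{S3} and \ref{S4} are equivalent but strictly weaker than \ref{S1}; or \ref{S1}, \ref{S3} and \ref{S4} are pairwise inequivalent. They occur for free groups, for $\BS(1,2)$ and for $\BS(1,4)$ respectively.

\subsection{Prescribed morphisms}

If we only ask for the second conclusion of Proposition~\ref{p:exact}, then the ranks may be unbounded and the morphism may be given in advance.

\begin{proposition}\label{p:prescribed}
Let $\card\cA\ge2$, let $\varphi\from F_\cA\to G$ be onto, and let $G=H_0\ge H_1\ge\cdots$ be finitely generated subgroups. Assume either that $\varphi(\cA^*)=G$, or that every $H_n$ has finite index. Then there exist a minimal shift space $X$ over $\cA$ and words $u^{(n)}\in\lang(X)$, each a proper prefix of the next, with $H(u^{(n)})=H_n$.
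\end{proposition}

\begin{proof}
Starting from $\cA_0=\cA$ and $\varphi_0=\varphi$, we construct alphabets $\cA_n$ with at least two letters and morphisms $\varphi_n$ from $F_{\cA_n}$ onto $H_n$. In the first case, they will also satisfy $\varphi_n(\cA_n^*)=H_n$.

Given $\varphi_n$, choose a finite set $W\subseteq\cA_n^*$, containing $\emptyw$ and at least one other word, whose image generates $H_{n+1}$. In the first case, we choose it so that its image generates $H_{n+1}$ as a monoid. In the second case, $W$ exists because the Schreier graph of $\varphi_n^{-1}(H_{n+1})$ is finite, hence strongly connected, so that its fundamental group is generated by closed directed paths.

Let $N$ be the trivial subgroup in the first case, and the normal core of $H_{n+1}$ in $H_n$ in the second. In both cases $\cA_n^*$ maps onto $H_n/N$. We can therefore find non-empty words $f,g\in\cA_n^*$ with images in $N$ and different first letters, such that $f$ contains all letters. They do not commute, so $f^jg^j$ is primitive for $j\ge2$ by the theorem of Lyndon and Sch\"utzenberger~\cite{LSch}. Take $j$ so large that this word is longer than all elements of $W$, and let $z_n$ be its lexicographically least cyclic conjugate. Then $z_n$ is a Lyndon word, so two occurrences of it cannot overlap~\cite[Chapter~5]{Lothaire}. Also $\varphi_n(z_n)\in N$, since $N$ is normal.

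Let $\cA_{n+1}$ be a copy of $W$, let $\sigma_n$ send the letter corresponding to $w$ to $z_nw$, and put $\varphi_{n+1}=\varphi_n\sigma_n$. Since $\emptyw\in W$ and $N\le H_{n+1}$, the morphism $\varphi_{n+1}$ has the required properties. The word $z_n$ is a marker for $\sigma_n$ and contains all letters.

Let $X=X_0$ be generated by $(\sigma_n)$. Put $\theta_n(v)=\sigma_n(v)z_n$ and $u^{(n)}=\theta_0\cdots\theta_{n-1}(\emptyw)$. The maps $\theta_n$ preserve the relation of being a proper prefix, so $u^{(n)}$ is a proper prefix of $u^{(n+1)}$. By~\eqref{eq:marker}, $H(u^{(n)})=\varphi_n(F_{\cA_n})=H_n$.
\end{proof}

The last item below concerns the local-global principle, which is proved in~\cite[Section~6]{GGLS} for subgroup separable groups. The condition appearing there is the \emph{engulfing} property of Long~\cite{Long}.

\begin{corollary}\label{c:fixed}
Let $\card\cA\ge2$ and let $\varphi\from F_\cA\to G$ satisfy $\varphi(\cA^*)=G$. Let $X$ range over the minimal shift spaces over $\cA$.
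\begin{enumerate}
\item\label{c1} Conditions \ref{S1}--\ref{S4} are equivalent for all $X$ if and only if $G$ is incompressible.
\item\label{c2} Conditions \ref{S3} and \ref{S4} are equivalent for all $X$ if and only if $G$ has the Cantor--Bernstein property.
\item\label{c3} Every $X$ is eventually $\varphi$-stable if and only if $G$ has no infinite strictly decreasing chain of finitely generated subgroups.
\item\label{c4} The $\varphi$-stability of $X$ is equivalent, for all $X$, to its $\psi\varphi$-stability for every morphism $\psi$ from $G$ onto a finite group if and only if every proper finitely generated subgroup of $G$ lies in a proper subgroup of finite index.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions on $G$ in \ref{c1}--\ref{c3} are sufficient by Theorems~\ref{t:main} and~\ref{t:finite}. For necessity, apply Proposition~\ref{p:prescribed} to the chain~\eqref{eq:chain1}, to the chain~\eqref{eq:chain2}, and to an arbitrary strictly decreasing chain, respectively.

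For~\ref{c4}, note that a subgroup lies in no proper subgroup of finite index exactly when it maps onto every finite quotient of $G$. This gives sufficiency. Conversely, let $H<G$ be finitely generated and map onto every finite quotient. Apply Proposition~\ref{p:prescribed} with $H_n=H$ for $n\ge1$. The resulting $X$ is not $\varphi$-stable. Every $u\in\lang(X)$ is a factor of some $u^{(n)}$, so $H(u)$ contains a conjugate of $H$ and maps onto every finite quotient.
\end{proof}

\begin{remark}\label{r:monoid}
The assumption $\varphi(\cA^*)=G$ cannot be omitted. Send two letters to the generators $\xi\mapsto2\xi$ and $\xi\mapsto2\xi+1$ of $\BS(1,2)$. Then every $H(u)$ contains a non-translation. By Example~\ref{e:BS} and Proposition~\ref{p:sandwich}, the four conditions are equivalent for this morphism, although $\BS(1,2)$ is not incompressible.
\end{remark}

\section{The case of a fixed shift space}\label{s:dual}

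An eventually stable shift space satisfies all four conditions for every $\varphi$. We now prove a converse, which shows that Example~\ref{e:TM} is not a peculiarity of the Thue--Morse shift space. It rests on a statement about quotients of free groups.

\subsection{An extension lemma}

We use directed graphs with edges labeled by $\cA$. Paths may cross edges backwards, which is read as an inverse letter. A graph is \emph{folded} if no two edges with the same label have the same origin or the same terminus. An \emph{essential piece} of a folded graph $\Gamma$ is a path whose label is also read on a second path that is not its image under any label-preserving automorphism of $\Gamma$. Let $G(\Gamma)$ be the quotient of $F_\cA$ by the normal closure of the labels of the closed paths.

\begin{theorem}[{Gruber~\cite[Section~2.1 and Lemma~4.1]{Gruber}}]\label{t:gruber}
Let $\Gamma$ be a connected folded graph, finite or infinite, in which no simple cycle is a concatenation of fewer than six essential pieces. Then every label-preserving map from $\Gamma$ to the Cayley graph of $G(\Gamma)$ is injective.
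\end{theorem}

The next lemma follows the pattern of small cancellation proofs of SQ-universality~\cite{Olshanskii,GruberSQ}; see also~\cite{GN} for related extension properties. The subgroup is not assumed to be malnormal.

\begin{lemma}\label{l:extension}
Let $\card\cA\ge2$, let $L\le F_\cA$ be finitely generated of infinite index, and let $K$ be a countable group containing $L$. There exist a morphism $\varphi$ from $F_\cA$ onto a group $G$ and an embedding $K\to G$ that agrees with $\varphi$ on $L$.
\end{lemma}

\begin{proof}
By the Higman--Neumann--Neumann theorem~\cite[Section~IV.3]{LS}, we may assume that $K$ is generated by two elements. Fix distinct letters $a,b\in\cA$.

\emph{The graph of $L$.} Let $S$ be the Stallings graph of $L$, with base vertex $o$; see~\cite{KM}. It is finite, connected and folded, and its fundamental group at $o$ is $L$. Since $L$ has infinite index, some vertex lacks an incoming or outgoing edge with some label. Attach such an edge there, with a new endpoint, and then attach two more pendant edges at that endpoint. This can be done so that the graph remains folded and the two new leaves have no outgoing $a$-edge. We still call the result $S$. By counting $a$-edges, $S$ also has two vertices with no incoming $a$-edge.

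From each vertex of $S$, some word of $\cA^*$ cannot be read. Otherwise every letter would permute the set of vertices reachable from it by directed paths. This set would then be all of $S$, and no edge would be missing. Treating the vertices one after another, and extending the word each time, we obtain a non-empty word $z\in\cA^*$ that labels no path of $S$. Put $s=|z|+1$.

\emph{Two long arcs.} Consider two words $P_1,P_2$ of the form
\[
a\,zc_1\,zc_2\cdots zc_n\,a,
\]
where the $2n$ letters $c_j\in\{a,b\}$ are chosen uniformly and independently. All their factors of length $2s$ contain $z$. Let $\lambda\ge1$ and $\rho=(\lambda+1)s$. A factor of length $\rho$ contains at least $\lambda$ random letters. Revealing the letters from left to right, first in $P_1$ and then in $P_2$, we see that two given distinct positions carry the same factor of length $\rho$ with probability at most $2^{-\lambda}$. There are at most $(2ns+4)^2$ pairs of positions. Taking $n$ large and $\lambda$ of order $\log n$, we obtain words $P_1,P_2$ of length at least $6(2\rho+2s)$ in which, taken together, no factor of length $\rho$ occurs twice.

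Let $\Delta$ be obtained from $S$ by adding two directed arcs labeled $P_1$ and $P_2$. They start at two distinct vertices with no outgoing $a$-edge and end at two distinct vertices with no incoming $a$-edge, so $\Delta$ is folded.

Let $\gamma$ be a subpath of length $2\rho+2s$ of one of the arcs. We claim that it is the only path of $\Delta$ with its label. A path $\gamma'$ with the same label is directed, is shorter than an arc, and has no $2s$ consecutive edges in $S$. It consists of at most two portions of arcs and at most one path in $S$, so it has $\rho$ consecutive edges in an arc. By the choice of $P_1$ and $P_2$, these edges are the corresponding edges of $\gamma$. Since $\Delta$ is folded, $\gamma'=\gamma$.

\emph{The quotient.} The fundamental group $U\le F_\cA$ of $\Delta$ at $o$ is the free product of $L$ and a free group of rank $2$. So the inclusion $L\to K$ extends to a morphism from $U$ onto $K$. Let $N$ be its kernel, and let $\Gamma$ be the regular covering of $\Delta$ associated with $N$.

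As $N\cap L$ is trivial, the preimage of $S$ in $\Gamma$ is a forest. Every simple cycle of $\Gamma$ therefore contains a lift of a whole arc, and with it lifts of six edge-disjoint paths $\gamma$ as above. No such lift is contained in an essential piece. Indeed, by the claim, a path containing it has the same projection to $\Delta$ as any other path with the same label, so the two paths differ by a deck transformation. If the cycle is cut into essential pieces, each of the six lifts thus has a cutting point in its interior, and there are at least six pieces.

Let $\varphi$ be the projection of $F_\cA$ onto $G=G(\Gamma)$. It is trivial on $N$. An element of $U\setminus N$ labels a non-closed path of $\Gamma$, so its image is non-trivial by Theorem~\ref{t:gruber}. Hence $\varphi$ induces the required embedding of $U/N\cong K$.
\end{proof}

\subsection{Return groups of bounded rank}

The hypothesis of the next theorem holds whenever the sets $\ret_X(u)$ have bounded cardinality. This includes all linearly recurrent shift spaces, and hence all primitive substitutive ones~\cite{DHS}.

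\begin{theorem}\label{t:dual}
Let $X$ be a minimal shift space over $\cA$. Assume that there is an infinite set $W\subseteq\lang(X)$ of words whose return groups in $F_\cA$ have the same rank. The following assertions are equivalent:
\begin{enumerate}
\item\label{d1} conditions \ref{S1}--\ref{S4} are equivalent for every group morphism defined on $F_\cA$;
\item\label{d2} $X$ is eventually stable.
\end{enumerate}
More precisely, if \ref{d2} fails, then there is a morphism $\varphi$ for which \ref{S1} fails while the subgroups $H(u)$ are conjugate for all but finitely many $u\in W$.
\end{theorem}

\begin{proof}
We have already noted that \ref{d2} implies~\ref{d1}. Assume that $X$ is not eventually stable, so that $\card\cA\ge2$. Pick $v\in W$. By Theorem~\ref{t:finite}, it has a right extension $v'$ with $\gen{\ret_X(v')}<\gen{\ret_X(v)}$. Pick $w\in W$ containing $v'$, and put $L=\gen{\ret_X(w)}$. By Lemma~\ref{l:factor}, $L$ is conjugate to a proper subgroup of $\gen{\ret_X(v)}$, and these two groups have the same rank. By Schreier's formula, subgroups of finite index in $F_\cA$ with the same rank have the same index. Hence $L$ has infinite index.

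All but finitely many $u\in\lang(X)$ contain $w$. For these, $\gen{\ret_X(u)}$ is conjugate in $F_\cA$ to a subgroup $L_u$ of $L$. If moreover $u\in W$, then $L_u$ is isomorphic to $L$. Let $K$ be the HNN extension of $L$ with one stable letter for each such $u\in W$, conjugating $L$ onto $L_u$. It is a countable group containing $L$. Let $\varphi$ be given by Lemma~\ref{l:extension}. Then $H(u)$ is conjugate to $\varphi(L)$ for all but finitely many $u\in W$.

On the other hand, $\varphi$ is injective on every conjugate of $L$, and so on $\gen{\ret_X(u)}$ for all long enough $u$. Strict inclusions between return groups of long words thus remain strict in $G$. It follows that $X$ is not eventually $\varphi$-stable.
\end{proof}

Aperiodic minimal automatic shift spaces are never eventually stable~\cite[Corollary~15]{GGLS}. So each of them satisfies \ref{S4} but not \ref{S1} in a suitable group.

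\begin{example}
The assumption on the ranks cannot be dropped. Let $\card\cA\ge2$ and let $H_n\le F_\cA$ consist of the elements whose total exponent sum is divisible by $2^n$. Let $X$ be given by Proposition~\ref{p:prescribed} for the identity morphism. It is not eventually stable. Each of its return groups contains a conjugate of some $H_n$, and so has finite index in $F_\cA$. A subgroup of finite index is never compressible. By Proposition~\ref{p:sandwich}, the four conditions are equivalent for every onto morphism $\varphi$.
\end{example}

\section{Application to topological conjugacy}\label{s:conj}

It is shown in~\cite[Section~5]{GGLS} that eventual stability is preserved by substitutions but can be lost under derivation, and it is asked whether topological conjugacy preserves it. As in their counterexample for derivation, we use a set of return words that is not free.

\begin{theorem}\label{t:conj}
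There is a stable minimal shift space over two letters that is topologically conjugate to a shift space which is not eventually stable.
\end{theorem}

\begin{proof}
Let $\cB=\{0,1,2\}$ and let $H_n\le F_\cB$ consist of the elements in which the exponent sum of the letter $2$ is divisible by $2^n$. Proposition~\ref{p:prescribed} gives a minimal shift space $Y$ over $\cB$ and words $u^{(n)}$, each a proper prefix of the next, with $\gen{\ret_Y(u^{(n)})}=H_n$. Define
\[
\tau\from0\mapsto a,\ 1\mapsto ab,\ 2\mapsto abb,\qquad
\tau'\from0\mapsto a,\ 1\mapsto ab,\ 2\mapsto abc,
\]
and let $X=\tau[Y]$ and $X'=\tau'[Y]$. Replacing $c$ by $b$ is a topological conjugacy from $X'$ to $X$, whose inverse replaces each factor $bb$ by $bc$. The letter $a$ is a marker for both substitutions, so~\eqref{eq:marker} gives
\[
\gen{\ret_X(\tau(u^{(n)})a)}=\tau(H_n),\qquad\gen{\ret_{X'}(\tau'(u^{(n)})a)}=\tau'(H_n).
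\]

The group $H_n$ contains the letters $0$ and $1$, so $\tau(H_n)=F_{\{a,b\}}$. Every word of $\lang(X)$ is a factor of some $\tau(u^{(n)})a$, and Lemma~\ref{l:factor} shows that $X$ is stable.

The morphism $\tau'$ is an isomorphism of free groups, so the groups $\tau'(H_n)$ decrease strictly. Each word $\tau'(u^{(n)})a$ is a proper prefix of the next. Hence $X'$ is not eventually stable.
\end{proof}

\section{Open questions}

Theorem~\ref{t:main} settles the comparison of the four conditions for a given group. For a given shift space or a given morphism, two cases are not covered by our results.

\begin{enumerate}
\item Does the equivalence in Theorem~\ref{t:dual} hold for every minimal shift space of linear factor complexity? Our proof needs infinitely many isomorphic return groups, because it embeds one of them in $G$.
\item For which onto morphisms $\varphi$ with $\varphi(\cA^*)\ne G$ are the four conditions equivalent for all $X$? By Remark~\ref{r:monoid}, the answer does not depend on $G$ alone.
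\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS}
J.-P. Allouche and J. Shallit, \emph{Automatic Sequences}, Cambridge University Press, 2003.

\bibitem{ACG}
J. Almeida, A. Costa and H. Goulet-Ouellet, \emph{Profinite approach to S-adic shift spaces II: Invertible directive sequences}, arXiv:2611.04737.

\bibitem{Balkova}
L. Balkov\'a, M. Bucci, A. De Luca, J. Hladk\'y and S. Puzynina, \emph{Aperiodic pseudorandom number generators based on infinite words}, Theoret. Comput. Sci. 647 (2016), 85--100.

\bibitem{Tree}
V. Berth\'e, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer and G. Rindone, \emph{Acyclic, connected and tree sets}, Monatsh. Math. 176 (2015), 521--550.

\bibitem{BG}
V. Berth\'e and H. Goulet-Ouellet, \emph{On substitutions preserving their return sets}, in: Combinatorics on Words (WORDS 2023), Lecture Notes in Comput. Sci. 13899, Springer, 2023.

\bibitem{Density}
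V. Berth\'e, H. Goulet-Ouellet, C.-F. Nyberg-Brodda, D. Perrin and K. Petersen, \emph{Density of group languages in shift spaces}, arXiv:2403.17892.

\bibitem{Bruin}
H. Bruin, \emph{Speedups of linearly recurrent subshifts}, arXiv:2602.13652.

\bibitem{Durand}
F. Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. 179 (1998), 89--101.

\bibitem{DHS}
F. Durand, B. Host and C. Skau, \emph{Substitutional dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory Dynam. Systems 19 (1999), 953--993.

\bibitem{DP}
F. Durand and D. Perrin, \emph{Dimension Groups and Dynamical Systems}, Cambridge University Press, 2022.

\bibitem{GGLS}
F. Gheeraert, H. Goulet-Ouellet, J. Leroy and P. Stas, \emph{Stability properties for subgroups generated by return words}, European J. Combin. 130 (2025), 104224; arXiv:2410.12534.

\bibitem{GN}
L. Glebsky and S. Nevarez Nieto, \emph{Almost congruence extension property for subgroups of free groups}, arXiv:1606.02345.

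\bibitem{Suffix}
H. Goulet-Ouellet, \emph{Suffix-connected languages}, Theoret. Comput. Sci. 923 (2022), 126--143.

\bibitem{Gruber}
D. Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations}, Trans. Amer. Math. Soc. 367 (2015), 2051--2078; arXiv:1210.0178.

\bibitem{GruberSQ}
D. Gruber, \emph{Infinitely presented $C(6)$-groups are SQ-universal}, J. Lond. Math. Soc. 92 (2015); arXiv:1411.7367.

\bibitem{KM}
I. Kapovich and A. Myasnikov, \emph{Stallings foldings and subgroups of free groups}, J. Algebra 248 (2002), 608--668.

\bibitem{Long}
D. D. Long, \emph{Engulfing and subgroup separability for hyperbolic groups}, Trans. Amer. Math. Soc. 308 (1988), 849--859.

\bibitem{Lothaire}
M. Lothaire, \emph{Combinatorics on Words}, Cambridge University Press, 1997.

\bibitem{LS}
R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 2001.

\bibitem{LSch}
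R. C. Lyndon and M.-P. Sch\"utzenberger, \emph{The equation $a^M=b^Nc^P$ in a free group}, Michigan Math. J. 9 (1962), 289--298.

\bibitem{Olshanskii}
A. Yu. Ol'shanskii, \emph{The SQ-universality of hyperbolic groups}, Sb. Math. 186 (1995), 1199--1211.

\bibitem{PS}
S. Puzynina and V. Schavelev, \emph{WELLDOC property for words generated by morphisms}, arXiv:2603.08492.

\end{thebibliography}

\end{document}
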